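\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\newcommand{\calN}{\mathcal N}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calV}{\mathcal V}
\newcommand{\sE}{\mathsf E}
\newcommand{\se}{\mathsf e}
\newcommand{\sn}{\mathsf n}
\newcommand{\sfp}{\mathsf p}
\newcommand{\sfq}{\mathsf q}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
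\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The ionic Vlasov--Poisson system with measure data]{Global existence of weak solutions to the ionic Vlasov--Poisson system with measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global nonnegative distributional solutions to the ionic Vlasov--Poisson system on $\T^d$, $d\ge3$, for every initial measure with finite kinetic energy whose spatial density lies in $H^{-1}+L^p$, $p>1$. This includes cold ions and charged sheets, with no smoothness, smallness or symmetry assumption. The solutions have bounded energy, are carried by Newtonian trajectories, and are absolutely continuous at all positive times. In dimension three the results also hold for the electron and gravitational systems. The proof is a convex integration scheme built from small exact implosions of the Vlasov--Poisson flow.
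\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the ionic Vlasov--Poisson (IVP) system on the flat torus $\T^d=\R^d/\Z^d$:
\begin{equation}\label{iVP}
\begin{cases}
\p_t f_t+v\cdot\nabla_x f_t+\nabla_v\cdot(E_tf_t)=0 &\text{in }(0,\infty)\times\T^d\times\R^d,\\
-\Delta\Phi_t=\rho_t-e^{\Phi_t},\qquad \rho_t=\int_{\R^d}f_t\dd v &\text{in }(0,\infty)\times\T^d,\\
E_t=-\nabla\Phi_t &\text{in }(0,\infty)\times\T^d.
\end{cases}
\end{equation}
Here $f_t\ge0$ is the distribution of the ions, and $e^{\Phi_t}$ is the density of the thermalized electrons.

The existence theory for Vlasov--Poisson systems has moved steadily towards rougher data. For the classical system, global solutions were obtained for bounded data by A.~A.~Arsen'ev \cite{Ar}, for data in $L^q$ by E.~Horst and R.~Hunze \cite{HH}, in $L\log L$ by R.~J.~DiPerna and P.-L.~Lions \cite{DL}, and in $L^1$ by L.~Ambrosio, M.~Colombo and A.~Figalli \cite{ACF}. For ions, weak solutions go back to F.~Bouchut \cite{Bo}, and solutions with bounded density to M.~Griffin-Pickering and M.~Iacobelli \cite{GI}. Our starting point is the work of Y.-P.~Choi, D.~Koo and S.~Song \cite{CKS}. They constructed global Lagrangian solutions to \eqref{iVP} for all data in $L^1_2\cap L^q$ with $q>1$, where $L^1_2=L^1((1+|v|^2)\dd x\dd v)$.

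In all of these works the datum is a function. Many natural data are not. A cold plasma is described by $\rho_0(x)\delta_{v=u_0(x)}$, and a charged sheet by a measure carried by a hypersurface. Global existence for such data is the kinetic counterpart of the vortex sheet problem solved by J.-M.~Delort \cite{De}. It is known in dimension one: see Y.~Zheng and A.~Majda \cite{ZM} and \cite{MMZ} for electrons, and D.~Han-Kwan and M.~Iacobelli \cite{HI} for ions. In higher dimensions, measures made of smooth streams can be evolved for a short time, as long as the streams stay smooth; see \cite{BEH} and the references therein. To our knowledge, no global result is available for general measure data, or even for general smooth cold data.

The obstruction is the product $E_tf_t$. The energy places $E_t$ in $L^2$, which gives no meaning to its product with a measure. Renormalization does not help either, since a singular measure has no level sets to truncate. We therefore do not pass to the limit in a regularized system. Instead, we construct solutions which leave the class of singular measures immediately, and which enter the class of \cite{CKS} after an arbitrarily short time.

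We assume that $f_0$ is a nonnegative measure on $\T^d\times\R^d$ of mass $\mathfrak m\in(0,\infty)$, with spatial marginal $\rho_0$, such that
\begin{equation}\label{eq:inc}
\iint|v|^2\dd f_0<\infty,\qquad \rho_0\in H^{-1}(\T^d)+L^p(\T^d)\quad\text{for some }p>1.
\end{equation}
This covers every measure with finite kinetic and Coulomb energies, and also every datum of \cite{CKS}. We define the energy by
\begin{equation}\label{eq:egy}
\calE[f]:=\frac12\iint|v|^2\dd f+\calF[\rho],\qquad
\calF[\rho]:=\sup_{\psi\in C^\infty(\T^d)}\Big\{\int\psi\dd\rho-\int\Big(\frac12|\nabla\psi|^2+e^\psi-1\Big)\dd x\Big\}.
\end{equation}
For smooth $\rho$ the supremum is attained at $\psi=\Phi$, and it takes the usual value $\int\frac12|\nabla\Phi|^2+e^\Phi(\Phi-1)+1\dd x$.

\begin{definition}
A \emph{global weak solution} with datum $f_0$ is a nonnegative $f\in C((0,\infty);L^1(\T^d\times\R^d))$ with the following properties. For each $t>0$, the second line of \eqref{iVP} holds with $\Phi_t\in H^1$ and $e^{\Phi_t}\in L^1$. Moreover, $Ef\in L^1_{\rm loc}([0,\infty)\times\T^d\times\R^d)$, and
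\[
\int_0^\infty\!\!\iint(\p_t\varphi+v\cdot\nabla_x\varphi+E_t\cdot\nabla_v\varphi)f_t\dd x\dd v\dd t+\iint\varphi(0,\cdot)\dd f_0=0
\]
for all $\varphi\in C_c^\infty([0,\infty)\times\T^d\times\R^d)$.
\end{definition}

We write $\la v\ra=(1+|v|^2)^{1/2}$ and $\omega_0(v):=\big(\la v\ra\log(2\la v\ra)\big)^{-1}$.

\begin{theorem}[Global existence for measure data]\label{thm:main}
Let $d\ge3$, let $f_0$ satisfy \eqref{eq:inc}, and let $\delta>0$. For every sufficiently small $T>0$, there is a global weak solution to \eqref{iVP} with datum $f_0$ and with the following properties.
\begin{enumerate}[(i)]
\item \textbf{Regularization.} We have $f_t\to f_0$ narrowly as $t\to0$. The function $f_T$ is smooth and rapidly decreasing in $v$, and on $[T,\infty)$ the solution is Lagrangian in the sense of \cite{CKS}.
\item \textbf{Newtonian trajectories.} We have $\omega_0Ef\in L^1((0,T)\times\T^d\times\R^d)$. The $f_t$, $t\in[0,T]$, are the time marginals of a measure on absolutely continuous solutions of $\dot X=V$, $\dot V=E_t(X)$.
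\item \textbf{Energy bound.} The energy is continuous on $[0,T]$, and $\calE[f_t]\le\calE[f_0]+\delta$ for all $t\ge0$.
\item \textbf{Energy inequality.} Unless all the particles have the same initial velocity, the energy is constant on $[0,T]$, and $\calE[f_t]\le\calE[f_0]$ for all $t\ge0$.
\end{enumerate}
\end{theorem}

Because of the weight $\omega_0$, these solutions need not satisfy the local balance of momentum on $(0,T)$. Our second result removes the weight for measures of dimension larger than $d-2$, which is the threshold for finite Coulomb energy. It applies to all cold data with bounded density and bounded velocity, and to sheets with bounded surface charge and bounded velocity.

\begin{theorem}[Integrable force]\label{thm:force}
Let $d\ge3$. Assume that $f_0$ has compact support and that, for some $\beta\in(0,1)$,
\begin{equation}\label{eq:frost}
\rho_0(B_r(x))\le Cr^{d-2+\beta}\qquad\text{for all }x\in\T^d,\ r>0.
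\end{equation}
Then, for every $\delta>0$ and every sufficiently small $T>0$, there is a global weak solution which satisfies (i)--(iii) of Theorem \ref{thm:main} and $Ef\in L^1((0,T)\times\T^d\times\R^d)$. Moreover, in $\calD'((0,T)\times\T^d)$,
\begin{equation}\label{eq:mom}
\p_t\int vf\dd v+\Div\int v\otimes v\,f\dd v=\rho E=\Div\Big(E\otimes E-\frac12|E|^2I-e^\Phi I\Big).
\end{equation}
\end{theorem}

\begin{theorem}[Electrons and gravitation]\label{thm:class}
Let $d=3$ and $\rho_0\in H^{-1}(\T^3)$. Theorems \ref{thm:main} and \ref{thm:force} remain true for the couplings $-\Delta\Phi=\pm(\rho-\mathfrak m)$, with $\calF[\rho]=\pm\frac12\int|E|^2\dd x$ and with the stress $\pm(E\otimes E-\frac12|E|^2I)$ in \eqref{eq:mom}.
\end{theorem}

\begin{remark}[Integrable data]
The solutions of \cite{CKS} are shown there to be distributional when $q\ge2$, or when $d=3$ and $q\ge\frac1{11}(12+3\sqrt5)$. For $d\ge3$, Theorem \ref{thm:main} provides a distributional solution with the energy inequality for every $q>1$. We do not claim that it is the Lagrangian one.
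\end{remark}

\begin{remark}[Limitations]
These are existence theorems. The solutions are far from unique, and we do not claim that they are limits of a regularized or particle dynamics. For recent work on nonuniqueness for the classical system, see \cite{NU}. If $f_0$ is singular, our solutions cannot be transported by a measure preserving flow on $(0,T)$, since the family $(f_t)$ would then be equi-integrable. We do not obtain (iv) and \eqref{eq:mom} together, and the method does not cover $d=2$.
\end{remark}

\begin{remark}[Method]
We use convex integration in the sense of C.~De~Lellis and L.~Sz\'ekelyhidi \cite{DS}. It was first used to solve a Cauchy problem for arbitrary finite energy data by E.~Wiedemann \cite{Wi}, for the Euler equations and with an initial jump of the energy. For linear transport, concentrated building blocks are due to S.~Modena and L.~Sz\'ekelyhidi \cite{MS}, positivity to E.~Bru\'e, M.~Colombo and C.~De~Lellis \cite{BCD}, and concentration in time to A.~Cheskidov and X.~Luo \cite{CL}. In those works the vector field is constructed together with the density. Here it is dictated by the density and does not depend on $v$.

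Our building block is a cloud of mass $\ve a^{d-2}$ which focuses to size $a$ and expands again. Its own field changes the velocities by an amount of order $\ve$, however small $a$ is. If a fraction $\ve$ of the ions implodes in each time interval of length $\ve^2$, the plasma feels a net force of order one, while $f$ changes only by $O(\ve)$ in $L^1$. This force has the form of a Landau collision flux, and such fluxes generate every error that conserves mass and momentum. It then remains to find a smooth approximate solution issuing from $f_0$ whose error is integrable up to $t=0$.
\end{remark}

Section \ref{sec:imp} studies the implosions, and Section \ref{sec:ci} carries out the iteration. In Section \ref{sec:con} we construct the approximate solutions and prove the theorems. The representation by trajectories is recalled in Appendix \ref{sec:sup}.

\section{Analysis of Implosions}\label{sec:imp}

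\subsection{Preliminaries}
From now on $d\ge3$. Let $G$ be the Green's function of $-\Delta$ on $\T^d$ with zero mean, and let $K=-\nabla G$. Their counterparts on $\R^d$ are $G_0$ and $K_0$. The difference $K-K_0$ is smooth near the origin. For a kernel $\phi$ on $\R^n$ we write $\phi_\lambda=\lambda^{-n}\phi(\cdot/\lambda)$.

Given an interval $I$, let $\calS(I)$ be the space of smooth functions on $I\times\T^d\times\R^d$ which, together with all their derivatives, decrease rapidly in $v$, locally uniformly in $t$. For positive $f\in\calS(I)$, the potential exists and is unique \cite[Theorem 1.1]{CKS}. It is smooth in $(t,x)$ by elliptic regularity and the implicit function theorem. For $\p\in\{\p_t,\p_{x_i}\}$, differentiation and the maximum principle give
\begin{equation}\label{eq:lin}
(-\Delta+e^\Phi)\p\Phi=\p\rho,\qquad \|\p E\|_{L^\infty}\le C(\|\Phi\|_{L^\infty})\|\p\rho\|_{L^\infty}.
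\end{equation}
The second identity in \eqref{eq:mom} holds for such $f$, so that $\int\rho E\dd x=0$. We call
\[
\calV(f):=\p_tf+v\cdot\nabla_xf+\nabla_v\cdot(Ef)
\]
the \emph{residual} of $f$.

\begin{lemma}\label{lem:max}
Let $\rho,\rho'$ be smooth positive densities of equal mass, with potentials $\Phi,\Phi'$. Then
\[
\|\Phi'-\Phi\|_{L^\infty}\le2\|G*(\rho'-\rho)\|_{L^\infty},\qquad \|E'-E\|_{L^2}^2\le\|\Phi'-\Phi\|_{L^\infty}\|\rho'-\rho\|_{L^1}.
\]
\end{lemma}

\begin{proof}
The function $w=\Phi'-\Phi-G*(\rho'-\rho)$ solves $-\Delta w=e^\Phi-e^{\Phi'}$. At a maximum point of $w$ we thus have $\Phi'\le\Phi$, so $\max w\le\|G*(\rho'-\rho)\|_{L^\infty}$. The minimum is treated in the same way. For the second bound, test the difference of the equations against $\Phi'-\Phi$.
\end{proof}

\subsection{The net force of an implosion}
A \emph{profile} is a nonnegative function $\Gamma\in C_c^\infty(\R^d_y\times\R^d_v)$. Under free transport it generates the field
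\[
\sE_\Gamma(s,y):=\iint K_0(y-y'-sw)\Gamma(y',w)\dd y'\dd w,\qquad \|\sE_\Gamma(s)\|_{L^\infty}\lesssim\la s\ra^{1-d}.
\]
This is integrable in $s\in\R$ because $d\ge3$. We define the net force and the absolute force by
\[
Q[\Gamma](v):=\iint\sE_\Gamma(s,y+sv)\Gamma(y,v)\dd y\dd s,\qquad N[\Gamma](v):=\iint|\sE_\Gamma(s,y+sv)|\Gamma(y,v)\dd y\dd s.
\]
We have $Q[\Gamma]\in C_c^\infty$, and $\int Q[\Gamma]\dd v=0$ since $K_0$ is odd. We use three elementary facts.
\begin{enumerate}[(a)]
\item Replacing $\Gamma(y,v)$ by $\Gamma(-y,v)$ changes the sign of $Q$ and preserves $N$.
\item Replacing $\Gamma$ by $\sqrt{c\lambda}\,\lambda^{-d}\Gamma(y,(v-w)/\lambda)$, with $c,\lambda>0$, turns $Q$ and $N$ into $cQ_\lambda(\cdot-w)$ and $cN_\lambda(\cdot-w)$.
\item If $\Gamma\le\Theta(v)1_{\{|y|\le2\}}$, then $N[\Gamma](v)\lesssim\Theta(v)\int|v-w|^{-1}\Theta(w)\dd w$.
\end{enumerate}
The first two are changes of variables. The third follows from the bound $|\sE_\Gamma(s,y+sv)|\lesssim\int\la s(v-w)\ra^{1-d}\Theta(w)\dd w$, valid for $|y|\le2$.

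Let $\Pi(z)$ be the orthogonal projection onto $z^\perp$. For $\mathbf a\in C_c^\infty(\R^d;\R^d)$ and $0\le b\in C_c^\infty(\R^d)$, we consider the Landau flux
\[
\calL(\mathbf a,b)(v):=\int\frac{\Pi(v-w)}{|v-w|}\big(\mathbf a(v)b(w)-\mathbf a(w)b(v)\big)\dd w.
\]

\begin{lemma}\label{lem:landau}
Let $\tilde a\in C_c^\infty(\R^d)$ satisfy $\tilde a\ge|\mathbf a|$. Then $\calL(\mathbf a,b)=\sum_{j=1}^4Q[\Gamma_j]$ for some profiles $\Gamma_j\le C_d(\tilde a+b)(v)1_{\{|y|\le2\}}$.
\end{lemma}

\begin{proof}
Let $\psi\ge0$ be a radial bump function supported in the unit ball, and let $U=G_0*\psi*\psi$. This function is radial and decreasing. Since $\int_\R U''=0$, we get
\[
\int_\R\nabla^2U(sz)\dd s=-c_\psi\frac{\Pi(z)}{|z|},\qquad c_\psi=-2\int_0^\infty\frac{U'(r)}r\dd r>0.
\]
We normalize $\psi$ so that $c_\psi=1$. The definition of $Q$ extends to signed functions as a quadratic map. Take $\Gamma'=-\mathbf a(v)\cdot\nabla\psi(y)$ and $\Gamma''=b(v)\psi(y)$. Integrating by parts in $y$, we find that the cross term in $Q[\Gamma'+\Gamma'']$ is
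\[
-\iint\nabla^2U(s(v-w))\big(\mathbf a(v)b(w)-\mathbf a(w)b(v)\big)\dd s\dd w=\calL(\mathbf a,b)(v).
\]
Let $\Gamma^0=\tilde a(v)\tilde\psi(y)$, where $\tilde\psi\in C_c^\infty(B_2)$ and $\tilde\psi\ge|\nabla\psi|$. Then
\[
\calL(\mathbf a,b)=Q[\Gamma^0+\Gamma'+\Gamma'']-Q[\Gamma^0+\Gamma']-Q[\Gamma^0+\Gamma'']+Q[\Gamma^0].
\]
All four arguments are profiles, and the minus signs are removed by (a).
\end{proof}

\subsection{Decomposition of errors}
Let $\calS_0$ be the space of Schwartz functions $\se$ on $\R^d$ with $\int\se\dd v=0$ and $\int v\,\se\dd v=0$. Fix a radial bump function $b\ge0$, let $\varphi=|v|^4$, and set
\[
L^0:=\calL(b\nabla\varphi,b),\qquad\sfq:=\nabla\cdot L^0.
\]
Then $\sfq\in\calS_0$ is radial and compactly supported. It is not zero, because
\[
-\int\varphi\,\sfq\dd v=\frac12\iint\frac{|\Pi(v-w)(\nabla\varphi(v)-\nabla\varphi(w))|^2}{|v-w|}\,b(v)b(w)\dd v\dd w>0.
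\]
Multiplying $\hat\sfq$ by a radial cutoff, we obtain a real radial Schwartz function $\sfp$, with spectrum in an annulus, such that $\int_0^\infty\hat\sfq(\lambda\xi)\hat\sfp(\lambda\xi)\frac{\mathrm d\lambda}\lambda=1$ for $\xi\ne0$. We measure errors in the Besov norm
\[
\|\se\|_*:=\int_0^\infty\|\sfp_\lambda*\se\|_{L^1(\R^d)}\dd\lambda.
\]
If $\se=\nabla\cdot R\in\calS_0$, the integrand is bounded by a constant times each of $\|\se\|_{L^1}$, $\lambda^{-1}\|R\|_{L^1}$ and $\lambda^{-2}\||v|^2\se\|_{L^1}$. Hence
\begin{equation}\label{eq:log}
\|\se\|_*\lesssim\|R\|_{L^1}\log L+L^{-1}\|\la v\ra^2\se\|_{L^1}\qquad\text{for all }L\ge2.
\end{equation}

\begin{lemma}\label{lem:dec}
Let $\se\in\calS_0$ and $\delta>0$. Then $\se=\nabla\cdot R$, where $R$ depends linearly on $\se$ and $\|R\|_{L^1}\le C_d\|\se\|_*$. Moreover, there are finitely many profiles $\Gamma_j$ such that
\[
\Big\|\se-\sum_j\nabla\cdot Q[\Gamma_j]\Big\|_*\le\delta,\qquad\sum_j\|N[\Gamma_j]\|_{L^1}\le C_d\|\se\|_*.
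\]
\end{lemma}

\begin{proof}
The choice of $\sfp$ gives Calder\'on's reproducing formula
\[
\se=\int_0^\infty\!\!\int(\sfp_\lambda*\se)(w)\,\nabla\cdot L^0_\lambda(\cdot-w)\dd w\dd\lambda,
\]
which proves the first claim. The atoms $\nabla\cdot L^0_\lambda(\cdot-w)$ all have norm $\|\sfq\|_*$. They depend continuously on $(\lambda,w)$ in this norm, by \eqref{eq:log}. Thus the integral converges absolutely, and $\se$ is a limit of finite sums $\sum c_j\nabla\cdot L^0_{\lambda_j}(\cdot-w_j)$ with $\sum|c_j|\le\|\se\|_*$. By Lemma \ref{lem:landau}, (a) and (b), the field $c_jL^0_{\lambda_j}(\cdot-w_j)$ is a sum of four net forces, whose absolute forces have integral at most $C_d|c_j|$.
\end{proof}

With the weight $\omega_0$ no cancellation is needed, since the reaction can be absorbed by very fast particles.

\begin{lemma}\label{lem:decw}
Let $R\in C_c^\infty(\R^d;\R^d)$ and $\delta>0$. There are four profiles $\Gamma_j$ such that
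\[
\Big\|\omega_0\Big(R-\sum_jQ[\Gamma_j]\Big)\Big\|_{L^1}\le\delta,\qquad\sum_j\|\omega_0N[\Gamma_j]\|_{L^1}\le C_d\|\omega_0R\|_{L^1}+\delta.
\]
\end{lemma}

\begin{proof}
Let $b\ge0$ be smooth, radial, supported in $\{1\le|v|\le2\}$, and normalized by $\int|w|^{-1}\Pi(w)b(w)\dd w=I$. Choose $\tilde R\in C_c^\infty$ with $\tilde R\ge|R|$ and $\|\omega_0\tilde R\|_{L^1}\le2\|\omega_0R\|_{L^1}$. We apply Lemma \ref{lem:landau} to $\calL(R/c,c\lambda b_\lambda)$, with $\tilde a=\tilde R/c$.

As $\lambda\to\infty$, the first term of this flux tends to $R$ in $L^1$. The second is bounded in $L^1$ and supported in $\{|v|\ge\lambda\}$, so it tends to zero in $L^1(\omega_0\dd v)$. By (c), for large $\lambda$,
\[
\sum_j\|\omega_0N[\Gamma_j]\|_{L^1}\le C_d\|\omega_0\tilde R\|_{L^1}+C_R\big(c^{-2}+\omega_0(\lambda)+c^2\lambda\,\omega_0(\lambda)\big).
\]
Since $\lambda\,\omega_0(\lambda)\to0$, it suffices to take first $c$ and then $\lambda$ large.
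\end{proof}

\subsection{Fast beams}
We adjust the momentum flux with dilute beams in the directions
\[
\calN:=\{e_i\}_{i}\cup\{e_i\pm e_j\}_{i<j}.
\]
Let $k_\sn\in\calS(I)$, $\sn\in\calN$, be nonnegative, and let $u=u(t)\ge1$ be smooth. We set
\begin{equation}\label{eq:beam}
h:=\frac1{2u^2}\sum_{\sn\in\calN}\big(k_\sn(v+u\sn)+k_\sn(v-u\sn)-2k_\sn(v)\big),\qquad S:=\sum_{\sn\in\calN}\sn\otimes\sn\int k_\sn\dd v.
\end{equation}
Then $\int h\dd v=0$, $\int vh\dd v=0$ and $\int v\otimes v\,h\dd v=S$. In particular, adding $h$ does not change the field. At each time,
\begin{equation}\label{eq:beam2}
h\ge-u^{-2}\sum k_\sn,\qquad\|h\|_{L^1}\lesssim u^{-2}\sum\|k_\sn\|_{L^1},\qquad\|h\|_{L^1_2}\lesssim\sum\|k_\sn\|_{L^1_2}.
\end{equation}

\begin{lemma}\label{lem:beam}
Let $\calT=\p_t+v\cdot\nabla_x+E\cdot\nabla_v$, with $E(t,x)$ smooth. Then $\calT h=\nabla_v\cdot R_h$, where $\int R_h\dd v=-\Div S$ and, at each time,
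\[
\|R_h\|_{L^1}\lesssim\sum_{\sn}\Big(\|\sn\cdot\nabla_xk_\sn\|_{L^1}+\frac1u\|\calT k_\sn\|_{L^1}+\frac{|\dot u|}{u^2}\|k_\sn\|_{L^1}\Big).
\]
\end{lemma}

\begin{proof}
It is enough to treat one direction. We have $h=\sn\cdot\nabla_vJ_uk$, where
\[
J_uk:=\frac1{2u^2}\int_{-u}^u\operatorname{sgn}(w)\,k(v+w\sn)\dd w.
\]
Since $\calT[k(v\pm u\sn)]=(\calT k\mp u\,\sn\cdot\nabla_xk)(v\pm u\sn)$ when $u$ is constant, we can take
\[
R_h=\sn\Big(J_u\calT k+\dot u\,\p_uJ_uk-\frac1{2u}\int_{-u}^u(\sn\cdot\nabla_xk)(v+w\sn)\dd w\Big).
\]
The bound follows. Finally, $\int R_h\dd v=-\int v\,\calT h\dd v=-\Div S$.
\end{proof}

We fix an even function $0\le\kappa\in C_c^\infty((-1,1))$ with $\sum_{n\in\Z}\kappa(\cdot-n)=1$, and we set $\eta(\xi)=\prod_i\kappa(\xi_i)$ for $\xi\in\R^d$. Both have integral one.

\begin{remark}[Heating]\label{rmk:heat}
Let $f\in\calS(I)$ be positive, and let $\gamma(t)\ge0$ be smooth with compact support in $I$. Take $k_{e_1}=2\gamma(t)\eta(v)$, the other $k_\sn$ equal to zero, and $u$ a large constant. Then $f+h>0$, $\calE[f+h]=\calE[f]+\gamma$, and $\|h\|_{L^1_2}\lesssim\gamma$. Since $S$ does not depend on $x$, the change $\calT h$ of the residual takes values in $\calS_0$. By \eqref{eq:log}, \eqref{eq:beam2} and Lemma \ref{lem:beam}, the quantities $\sup_t\|h\|_{L^1}$, $\|Eh\|_{L^1}$ and $\iint\|\calT h\|_*\dd x\dd t$ tend to zero as $u\to\infty$.
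\end{remark}

\subsection{Arrays of implosions}
We use the small data theory in the whole space. The following statement is contained in the main theorem of J.~Smulevici \cite{Sm}; for $d=3$, see also \cite{BD,HRV}. It holds for both signs of the interaction.

\begin{lemma}\label{lem:BD}
Let $\Gamma$ be a profile. For all sufficiently small $\ve>0$, the problem
\[
\p_s\Gamma^\ve+v\cdot\nabla_y\Gamma^\ve+\ve\,\sE^\ve\cdot\nabla_v\Gamma^\ve=0,\qquad\sE^\ve=K_0*\varrho^\ve,\quad\varrho^\ve=\int\Gamma^\ve\dd v,\qquad\Gamma^\ve(0)=\Gamma,
\]
has a smooth solution for all $s\in\R$. Moreover, $\|\nabla^k\varrho^\ve(s)\|_{L^\infty}\le C\la s\ra^{-d-k}$ for $k\le2$, with $C$ independent of $\ve$.
\end{lemma}

A \emph{box} is a set $B=J\times O$, where $J\Subset I$ is an open interval and $O\subset\T^d$ is a cube.

\begin{proposition}\label{prop:block}
Let $f\in\calS(I)$ be positive, let $\Gamma$ be a profile, and let $B=J\times O$ be a box. For small $\ve$ with $1/\ve\in\mathbb N$, there are positive $f^\ve\in\calS(I)$ which agree with $f$ for $t\notin J$, which have the same mass and total momentum as $f$, and which satisfy the following as $\ve\to0$.
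\begin{enumerate}[(i)]
\item $\sup_t\big(\|f^\ve_t-f_t\|_{L^1_2}+\|\Phi^\ve_t-\Phi_t\|_{H^1\cap L^\infty}\big)\to0$.
\item The difference $\calV(f^\ve)-\calV(f)$ takes values in $\calS_0$, and
\[
\iint\big\|\calV(f^\ve)-\calV(f)-1_B\nabla_v\cdot Q[\Gamma]\big\|_*\dd x\dd t\to0.
\]
\item $\limsup\|\omega(E^\ve f^\ve-Ef)\|_{L^1_{t,x,v}}\le|B|\,\|\omega N[\Gamma]\|_{L^1}$ for $\omega\in\{1,\omega_0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Constants may depend on $f$, $\Gamma$ and $B$, but not on $\ve$. We set
\[
\tau=\ve^2,\qquad\ell=\ve^4,\qquad a=\ell^{\frac d{d-2}},\qquad m=\ve\ell^d=\ve a^{d-2}.
\]
These are the period in time, the period in space, the focal size and the mass of a cloud.

\medskip\noindent\textbf{(Step I: Trajectories)}
By Lemma \ref{lem:BD} and conservation of mass, $\|\sE^\ve(s)\|_{L^\infty}\lesssim\la s\ra^{1-d}$. Hence velocities stay bounded, and $\varrho^\ve(s)$ is supported in a ball of radius $C\la s\ra$. It follows that $\|\nabla^k\sE^\ve(s)\|_{L^\infty}\lesssim\la s\ra^{1-d-k}$ for $k\le2$.

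Let $Y(s;z)$ be the spatial characteristic issuing from $z=(y,v)$, and let $A(s;z)=\sE^\ve(s,Y(s;z))$, so that $Y''=\ve A$. Gr\"onwall's lemma gives $|D_zY|+|D_z^2Y|\lesssim\la s\ra$. Therefore
\begin{equation}\label{eq:A}
|D_z^kA|\lesssim\la s\ra^{1-d}\quad(k\le2),\qquad\int A\,\Gamma\dd z=0,\qquad A(s;z)\xrightarrow[\ve\to0]{}\sE_\Gamma(s,y+sv).
\end{equation}
The identity holds because $K_0$ is odd. The limit holds because $Y\to y+sv$ and the densities $\varrho^\ve(s)$ are bounded with bounded supports. The flow is symplectic, so its inverse is also $C\la s\ra$-Lipschitz, and $|\nabla\Gamma^\ve|\lesssim\la s\ra$. The continuity equation then gives $|\p_sA|\lesssim\la s\ra^C$ on the support of $\Gamma$.

Let $\chi\in C_c^\infty((-1,1);[0,1])$ be equal to one on $[-\frac12,\frac12]$. We define $X(t;z)$ by
\[
\ddot X=\frac\ve a\,\chi(t/\tau)A(t/a;z),\qquad X(0)=ay,\qquad\dot X(0)=v.
\]
For $\xi\in\operatorname{supp}\eta$, we introduce an imploding trajectory and a reference trajectory:
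\[
P(t):=X(t)+(1-\chi(t/\tau))\ell\xi,\qquad\bar P(t):=(\kappa_\tau*X)(t)+\ell\xi.
\]
For $|t|\le\tau/2$ we have $P(t)=aY(t/a)$. For $|t|\ge2\tau$ we have $P=\bar P$ and $\ddot P=0$, since $\kappa$ is even. Now let $|t|\le2\tau$, and consider the three maps
\begin{equation}\label{eq:maps}
z\mapsto\Big(\frac{X-t\dot X}a,\dot X\Big),\qquad v\mapsto\dot{\bar P},\qquad v\mapsto\frac{X-ay}t\quad(t\ne0).
\end{equation}
By \eqref{eq:A}, each differs from the identity by $O(\ve\log\frac1\ve)$ in $C^2$. In particular, they are diffeomorphisms.

\medskip\noindent\textbf{(Step II: Clouds)}
Let $\iota=(t_\iota,x_\iota)$ range over the points of $\tau\Z\times(\ell\Z^d/\Z^d)$ with $x_\iota\in O$ and $[t_\iota-3\tau,t_\iota+3\tau]\subset J$. Let $W_\iota(t)$ and $F_\iota(t)$ be the images of the measures
\[
m\,\Gamma(z)\eta(\xi)\dd z\dd\xi\qquad\text{and}\qquad m\,\ddot P\,\Gamma(z)\eta(\xi)\dd z\dd\xi
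\]
under $(x_\iota+P,\dot P)$, where $P$ is evaluated at time $t-t_\iota$. Define $\bar W_\iota$ and $\bar F_\iota$ in the same way from $\bar P$. The first two maps in \eqref{eq:maps} show that these measures have smooth densities. Their $C^1_{t,x,v}$ norms are at most $\ve^{-C}$ for $|t-t_\iota|\le2\tau$. They are supported in a fixed ball in $v$, and
\[
(\p_t+v\cdot\nabla_x)W_\iota+\nabla_v\cdot F_\iota=0,\qquad\iint F_\iota\dd x\dd v=0.
\]
The same identities hold with bars. We write $W,\bar W,F,\bar F$ for the sums over those $\iota$ with $|t-t_\iota|<2\tau$. At most four values of $t_\iota$ occur, so the masses of $W$ and $\bar W$ are $O(\ve)$. The function $g:=W-\bar W$ is smooth and has compact support in $J$. It has zero mass and zero total momentum, and
\[
(\p_t+v\cdot\nabla_x)g=\nabla_v\cdot(\bar F-F).
\]

The reference clouds are given by
\[
\bar W_\iota(t,x,w)=\ve\int\eta\Big(\frac{x-x_\iota-\kappa_\tau*X}\ell\Big)\frac{\Gamma(y,v)}{\det D_v\dot{\bar P}}\dd y,\qquad\text{where }\dot{\bar P}(t-t_\iota;y,v)=w.
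\]
The formula for $\bar F_\iota$ is the same, with the factor $\ve$ replaced under the integral by
\[
\ve\ddot{\bar P}=\int\kappa\Big(\frac{t-t_\iota-as}\tau\Big)\chi(as/\tau)A(s;z)\dd s.
\]
The translates of $\eta$ sum to one, so $\bar W\lesssim\ve$ and $|\bar F|\lesssim1$. Thus $f':=f+g\ge f/2$ for small $\ve$.

If we let $x_\iota$ range over the whole lattice, the sum of the $\bar F_\iota$ becomes a function $F^{\rm h}(t,v)$ independent of $x$. We have $\bar F=1_OF^{\rm h}$ at distance $C\tau$ or more from $\p O$, whence
\begin{equation}\label{eq:bdry}
\sup_t\|\bar F-1_OF^{\rm h}\|_{L^1}\lesssim\tau.
\end{equation}
By \eqref{eq:A}, $F^{\rm h}$ is bounded in $C^1_v$ and $\int F^{\rm h}\dd v=0$. The translates of $\kappa$ sum to one, and $\dot{\bar P}\to v$. By dominated convergence, $F^{\rm h}(t,\cdot)\to Q[\Gamma]$ weakly for each $t\in J$, and hence uniformly. With \eqref{eq:log}, this yields
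\begin{equation}\label{eq:hom}
\int_J\|\nabla_v\cdot(F^{\rm h}-Q[\Gamma])\|_*\dd t\to0.
\end{equation}

\medskip\noindent\textbf{(Step III: The field)}
Let $\rho_\iota=\int W_\iota\dd v$ and $r_\iota=a+|t-t_\iota|$. Then
\[
\rho_\iota\lesssim m\,r_\iota^{-d}\,1_{\{|x-x_\iota|\le Cr_\iota\}}.
\]
This follows from Lemma \ref{lem:BD} if $|t-t_\iota|\le\tau/2$, and from the third map in \eqref{eq:maps} otherwise. Consequently $|G|*\rho_\iota\lesssim m(a+|x-x_\iota|)^{2-d}$. When we sum over $\iota$, the nearest lattice points contribute $Cma^{2-d}=C\ve$, and the others contribute $Cm\ell^{-d}=C\ve$. By Lemma \ref{lem:max}, the potential $\Phi'$ of $f'$ satisfies
\begin{equation}\label{eq:pot}
\|\Phi'-\Phi\|_{H^1\cap L^\infty}\lesssim\ve,\qquad\text{and therefore}\qquad E'=\sum_\iota K*\rho_\iota+O(1).
\end{equation}

We claim that each cloud moves, up to a small error, in the field $E'$. On the support of $\rho_\iota$ we have $K*\rho_\iota=K_0*\rho_\iota+O(m)$. If $|t-t_\iota|\le\tau/2$, then $K_0*\rho_\iota(x_\iota+P)=\ddot P$ exactly, because $ma^{1-d}=\ve/a$. Otherwise both sides are $O(m\tau^{1-d}+\ell\tau^{-2})=O(1)$. For two different clouds we have $r_\iota+r_{\iota'}+|x_\iota-x_{\iota'}|\gtrsim\ell+|x_\iota-x_{\iota'}|$, and so
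\[
\sum_{\iota\ne\iota'}\iint|K(x-x')|\rho_\iota(x)\rho_{\iota'}(x')\dd x\dd x'\lesssim\sum_{\iota,\iota'}\frac{m^2}{(\ell+|x_\iota-x_{\iota'}|)^{d-1}}\lesssim\ve^2.
\]
This proves that $\sup_t\|E'W-F\|_{L^1}\lesssim\ve$. Since $E'f'-Ef=E'W+(E'-E)(f-\bar W)-E\bar W$, we conclude that
\begin{equation}\label{eq:force}
\sup_t\|E'f'-Ef-F\|_{L^1}\lesssim\ve.
\end{equation}
Together with \eqref{eq:bdry}, this gives
\begin{equation}\label{eq:R}
\calV(f')-\calV(f)=\nabla_v\cdot R,\qquad R:=\bar F-F+E'f'-Ef,\qquad\sup_t\|R-1_OF^{\rm h}\|_{L^1}\lesssim\ve.
\end{equation}
There are $(|B|+o(1))\tau^{-1}\ell^{-d}$ clouds in total, and $\int|\ddot P|\dd t\le\ve\int|A|\dd s+C\tau$. Since $m\ve=\tau\ell^d$ and $\dot P\to v$ uniformly, dominated convergence gives
\begin{equation}\label{eq:cost}
\limsup_{\ve\to0}\|\omega F\|_{L^1_{t,x,v}}\le|B|\,\|\omega N[\Gamma]\|_{L^1}.
\end{equation}

\medskip\noindent\textbf{(Step IV: Restoring the momentum balance)}
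Let $r=\int R\dd v$. This function is smooth, has zero mean in $x$, and satisfies $\sup_t\|r\|_{L^1}\lesssim\ve$. By \eqref{eq:lin} and \eqref{eq:pot}, we also have $\|r\|_{C^1_{t,x}}\le\ve^{-C}$.

We average the component $r_i$ first in $x_i$, and then successively in the other variables. This gives a telescoping sum $r_i=\sum_jr_{ij}$, in which $r_{ij}$ has zero mean in $x_j$ and, for $j\ne i$, does not depend on $x_i$. For $j\ne i$ we write $r_{ij}e_i=r_{ij}(e_i+e_j)-r_{ij}e_j$. We obtain $r=\sum_{\sn\in\calN}b_\sn\sn$, where $b_\sn$ obeys the same bounds as $r$ and has zero mean on every closed line of direction $\sn$.

Let $\zeta\in C_c^\infty(J;[0,1])$ be equal to one on the time support of $r$, with $|\dot\zeta|\lesssim1/\tau$. Set
\[
S_\sn(t,x):=\int_0^1\Big(\theta\,b_\sn+\zeta(t)\sqrt{\ve^2+b_\sn^2}\Big)(t,x+\theta\sn)\dd\theta.
\]
Then $S_\sn\ge0$, $\sn\cdot\nabla S_\sn=b_\sn$, $\|S_\sn\|_{L^1}\lesssim\ve$ and $\|S_\sn\|_{C^1_{t,x}}\le\ve^{-C}$. We define $h$ by \eqref{eq:beam}, with $k_\sn=S_\sn\,\eta(v)$ and with $u$ a large fixed power of $1/\ve$. Finally, we set $f^\ve:=f'+h$. Its field is $E'$.

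By \eqref{eq:beam2}, $f^\ve$ is positive and $\|h\|_{L^1_2}+\|E'h\|_{L^1}\lesssim\ve$. Thus (i) and (iii) follow from \eqref{eq:pot}, \eqref{eq:force} and \eqref{eq:cost}. By Lemma \ref{lem:beam}, $\|R_h\|_{L^1}\lesssim\ve$ and $\int R_h\dd v=-r$. Hence
\[
\se:=\calV(f^\ve)-\calV(f)-1_O\nabla_v\cdot F^{\rm h}=\nabla_v\cdot(R-1_OF^{\rm h}+R_h)
\]
takes values in $\calS_0$. By \eqref{eq:R}, its flux is $O(\ve)$ in $L^1$, while $\|\la v\ra^2\se\|_{L^1}\le\ve^{-C}$. We apply \eqref{eq:log} with $L$ a power of $1/\ve$ and find $\iint\|\se\|_*\dd x\dd t\lesssim\ve\log\frac1\ve$. Combined with \eqref{eq:hom}, this proves (ii).
\end{proof}

\section{Convex Integration}\label{sec:ci}

Let $I=(0,T)$. We treat the two weights $\omega\in\{1,\omega_0\}$ together, measuring a residual $\se(t,x,v)$ by
\[
[\se]_1:=\int_I\int_{\T^d}\|\se(t,x,\cdot)\|_*\dd x\dd t,\qquad[\se]_{\omega_0}:=\inf\big\{\|\omega_0R\|_{L^1_{t,x,v}}:\se=\nabla_v\cdot R\big\}.
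\]
It is understood that $[\se]_1=\infty$ unless $\se$ takes values in $\calS_0$. By Lemma \ref{lem:dec}, we have $[\se]_{\omega_0}\lesssim[\se]_1$. In particular, convergence in either norm implies convergence in distributions.

\begin{proposition}\label{prop:ci}
Let $\omega\in\{1,\omega_0\}$. Let $f^0\in\calS(I)$ be positive, with $[\calV(f^0)]_\omega<\infty$ and $\omega E^0f^0\in L^1_{t,x,v}$. Let $\mathsf H\in C(I)$ satisfy $\mathsf H(t)>\calE[f^0_t]$. Then \eqref{iVP} has a nonnegative distributional solution $f\in C(I;L^1_2)$ on $I$, with $\Phi\in C(I;H^1\cap L^\infty)$ and $\omega Ef\in L^1_{t,x,v}$, such that
\[
\calE[f_t]=\mathsf H(t),\qquad\|f_t-f_t^0\|_{L^1}+\|\Phi_t-\Phi_t^0\|_{H^1\cap L^\infty}\le t(T-t)\qquad\text{for all }t\in I.
\]
It has the same mass and total momentum as $f^0$. If $\omega=1$, then \eqref{eq:mom} holds.
\end{proposition}

\begin{proof}
Let $I_1\subset I_2\subset\cdots$ be compact intervals which exhaust $I$. We construct positive $f^n\in\calS(I)$, $n\ge1$, such that
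\begin{gather}
[\calV(f^n)]_\omega\le2^{-n},\qquad\|\omega(E^nf^n-E^{n-1}f^{n-1})\|_{L^1_{t,x,v}}\le C_d[\calV(f^{n-1})]_\omega+2^{-n},\label{eq:it1}\\
\|f^n_t-f^{n-1}_t\|_{L^1}+\|\Phi^n_t-\Phi^{n-1}_t\|_{H^1\cap L^\infty}\le2^{-n}t(T-t),\label{eq:it2}\\
\calE[f^n]<\mathsf H\ \text{ on }I,\qquad\mathsf H-\calE[f^n]\le2^{-n}\ \text{ on }I_n.\label{eq:it3}
\end{gather}

\medskip\noindent\textbf{(Step I: Removing the residual)}
Suppose that $f^{n-1}$ is given, and let $\se=\calV(f^{n-1})$. If $\omega=1$, the map $(t,x)\mapsto\se(t,x,\cdot)$ is continuous and integrable for $\|\cdot\|_*$. We approximate it by a step function on finitely many disjoint boxes, and we apply Lemma \ref{lem:dec} on each box. If $\omega=\omega_0$, we approximate a nearly optimal flux by a step function with values in $C_c^\infty(\R^d;\R^d)$, and we apply Lemma \ref{lem:decw}. In both cases we obtain finitely many boxes $B_j$ and profiles $\Gamma_j$ with
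\[
\Big[\se+\sum_j1_{B_j}\nabla_v\cdot Q[\Gamma_j]\Big]_\omega\le2^{-n-1},\qquad\sum_j|B_j|\,\|\omega N[\Gamma_j]\|_{L^1}\le C_d[\se]_\omega+2^{-n-1}.
\]
We apply Proposition \ref{prop:block} to these pairs one after another, each time with a sufficiently small $\ve$. All changes occur in a compact subinterval of $I$. The resulting function $\tilde f$ satisfies \eqref{eq:it1} and \eqref{eq:it2} with strict inequalities. We can also ensure that $\calE[\tilde f]<\mathsf H$, and that the changes in $L^1_2$ and in the energy are at most $2^{-n}$.

\medskip\noindent\textbf{(Step II: Adjusting the energy)}
Choose $0\le\gamma\in C_c^\infty(I)$ such that $\mathsf H-\calE[\tilde f]-\gamma$ is positive on $I$ and at most $2^{-n}$ on $I_n$. We heat $\tilde f$ as in Remark \ref{rmk:heat}. For large $u$, the result $f^n$ satisfies \eqref{eq:it1}--\eqref{eq:it3}. On $I_{n-1}$ we have $\gamma\le3\cdot2^{-n}$, and hence $\|f^n_t-f^{n-1}_t\|_{L^1_2}\le C_d2^{-n}$.

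\medskip\noindent\textbf{(Step III: Passing to the limit)}
The sequence $(f^n,\Phi^n)$ converges in $L^1_2\times(H^1\cap L^\infty)$, locally uniformly on $I$. The limit $(f,\Phi)$ solves the Poisson--Boltzmann equation and has energy $\mathsf H$. By \eqref{eq:it1}, $\omega E^nf^n$ converges in $L^1_{t,x,v}$. Passing to a subsequence which converges almost everywhere, we identify its limit as $\omega Ef$. Since $\calV(f^n)\to0$ in distributions, $f$ solves \eqref{iVP}. If $\omega=1$, each $f^n$ satisfies \eqref{eq:mom}, because $\calV(f^n)$ takes values in $\calS_0$. Every term of \eqref{eq:mom} passes to the limit.
\end{proof}

\section{Construction of Solutions}\label{sec:con}

\subsection{Reduction to an approximate solution}

\begin{lemma}\label{lem:red}
Let $\omega\in\{1,\omega_0\}$. Suppose that a positive $f^0\in\calS((0,T_0])$ satisfies
\begin{equation}\label{eq:start}
[\calV(f^0)]_\omega<\infty,\qquad E^0f^0\in L^1_{t,x,v},\qquad f^0_t\to f_0\ \text{narrowly and }\ \calE[f^0_t]\to\calE[f_0]\ \text{ as }t\to0.
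\end{equation}
Then, for small $T$, there is a global weak solution with $\omega Ef\in L^1((0,T)\times\T^d\times\R^d)$ which satisfies (i)--(iii) of Theorem \ref{thm:main}, and also \eqref{eq:mom} if $\omega=1$. If $\calE[f^0_t]<\calE[f_0]$ for small $t>0$, it satisfies the conclusion of (iv).
\end{lemma}

\begin{proof}
We apply Proposition \ref{prop:ci} with $\mathsf H(t)=\calE[f^0_t]+t(T-t)$. This is at most $\calE[f_0]+\delta$ when $T$ is small.

If $\calE[f^0_t]<\calE[f_0]$ on $(0,T]$, we proceed differently. We first heat $f^0$ with $\gamma=\zeta(t)(\calE[f_0]-\calE[f^0_t])$, where $\zeta$ is smooth, vanishes on $(0,T/2]$, and satisfies $0\le\zeta<1$ on $(0,T)$ and $\zeta(T)=1$. We then take $\mathsf H\equiv\calE[f_0]$.

In both cases, $f_t\to f_0$ narrowly as $t\to0$. As $t\to T$, we have $f_t\to f_T:=f^0_T$ in $L^1$ and $\mathsf H(t)\to\calE[f_T]$. Since $\omega Ef$ is integrable, the weak formulation holds on $[0,T]$ with these boundary terms.

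Now $f_T\in L^1_2\cap L^2$. By \cite[Theorem 1.2]{CKS} with $q=2$, there is a Lagrangian solution in $C([T,\infty);L^1)\cap L^\infty([T,\infty);L^2)$ which starts from $f_T$ and satisfies $\calE[f_t]\le\calE[f_T]$. It is distributional, as remarked after that theorem. We concatenate the two solutions. The representation by trajectories is proved in Appendix \ref{sec:sup}.
\end{proof}

We obtain $f^0$ by replacing each particle with an expanding blob. Let $\pi$ be a finite measure on curves $X:(0,T_0]\to\T^d$ whose time derivatives of every order are bounded, uniformly in $X$ and locally uniformly in $t$. Let $\sigma(t),\nu(t)>0$ be smooth. Let $M$ be either the standard Gaussian or the probability density $ce^{-\la\xi\ra}$. We denote by $\tilde f_t$ the image of $\pi\otimes M(\xi)\mathrm d\xi\otimes M(\xi')\mathrm d\xi'$ under
\begin{equation}\label{eq:blob}
(X,\xi,\xi')\mapsto\big(X+\sigma\xi,\ \dot X+\dot\sigma\xi+\nu\xi'\big).
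\end{equation}
It is a positive element of $\calS((0,T_0])$.

Let $\tilde F$ be the image of the same measure multiplied by $\ddot X+\ddot\sigma\xi+\dot\nu\xi'$. Write $\xi M=-\nabla\hat M$ with $\hat M$ a Schwartz function, and define $\hat f$ like $\tilde f$, with $\hat M(\xi')$ in place of $M(\xi')$. Differentiating a test function along \eqref{eq:blob}, we find
\begin{equation}\label{eq:blob2}
\calV(\tilde f)=\nabla_v\cdot\tilde R,\qquad\tilde R=E\tilde f-\tilde F-\nu^2\nabla_x\hat f,
\end{equation}
where $E$ is the field of $\tilde f$. At each time, therefore,
\begin{equation}\label{eq:blob3}
\|\tilde R\|_{L^1}\lesssim\|E\tilde f\|_{L^1}+\int|\ddot X|\dd\pi+|\ddot\sigma|+|\dot\nu|+\frac{\nu(\nu+|\dot\sigma|)}\sigma.
\end{equation}

\subsection{The Poisson--Boltzmann equation near a measure}
Assume \eqref{eq:inc}, and write $\rho_0=\rho^{(1)}+\rho^{(2)}$ with $\rho^{(1)}\in H^{-1}$ and $\rho^{(2)}\in L^p$. We may suppose that $p\le2$. In this subsection and the next, $M=ce^{-\la\xi\ra}$. For $n\ge1$ and $t\in(0,1)$, let $\calD(t,n)$ be the set of smooth positive densities $\rho$ of mass $\mathfrak m$ such that
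\[
\rho\le n\,M_t*\rho_0,\qquad|\nabla\rho|\le\frac nt\rho,\qquad W_1(\rho,\rho_0)\le nt.
\]

\begin{lemma}\label{lem:pb}
We have $\calF[\rho_0]<\infty$. There is a function $\mathsf g\in L^1(0,1)$ such that, for every $n$,
\[
\sup_{\rho\in\calD(t,n)}\int\rho|E|\dd x\le C_n\mathsf g(t),\qquad\lim_{t\to0}\ \sup_{\rho\in\calD(t,n)}\big|\calF[\rho]-\calF[\rho_0]\big|=0.
\]
\end{lemma}

\begin{proof}
Let $\rho\in\calD(t,n)$. Constants may depend on $n$ and $\rho_0$, but not on $t$ or $\rho$.

\medskip\noindent\textbf{(Step I: Bounds on the potential)}
Since $\int e^\Phi=\mathfrak m$, the positive part $\Phi_+$ is bounded in every $L^q$ with $q<\infty$. Hence
\[
\int\Phi\rho\dd x\le n\int M_t*\Phi_+\dd\rho_0\le C(1+\|\nabla\Phi\|_{L^2}).
\]
By \eqref{eq:egy}, it follows that $\calF[\rho]\le C$. Taking $\rho=M_t*\rho_0$ and using lower semicontinuity, we get $\calF[\rho_0]<\infty$.

The bound on $\calF[\rho]$ controls $\|\nabla\Phi\|_{L^2}$ and makes $e^\Phi$ equi-integrable. Thus $e^\Phi\ge\mathfrak m/2$ on a set of measure at least $c>0$, and Poincar\'e's inequality gives $\|\Phi\|_{L^2}\le C$. By Kato's inequality, $w=\min(\Phi,0)$ satisfies $1-\Delta w\ge0$. Therefore $w-\int w=G*(1-\Delta w)\ge\inf G$. We conclude that
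\[
\Phi\ge-C,\qquad\|\Phi\|_{H^1}+\|\Phi\|_{L^q}\le C_q\quad(q<\infty).
\]
Next, $(-\Delta+e^\Phi)(\Phi-\min\Phi+1)\ge\rho$. Comparison with \eqref{eq:lin} gives $|\p_i\Phi|\le\frac nt(\Phi-\min\Phi+1)$. Interpolating between $L^2$ and $L^{2p'}$, we obtain
\begin{equation}\label{eq:pprime}
\|\nabla\Phi\|_{L^{p'}}\le Ct^{c_p-1}\qquad\text{for some }c_p>0\text{ depending only on }p.
\end{equation}

\medskip\noindent\textbf{(Step II: The total force)}
Let $\Lambda=(-\Delta)^{1/2}$, $Z=|\nabla\Phi|+|\Lambda\Phi|$ and $\mathcal I=\int\rho Z\dd x$. The exponential is increasing, so $\int e^\Phi\Lambda\Phi\dd x\ge0$. Hence
\[
\|Z\|_{H^{1/2}}^2\lesssim\|\Lambda^{3/2}\Phi\|_{L^2}^2=\int(\rho-e^\Phi)\Lambda\Phi\dd x\le\mathcal I.
\]
On the other hand,
\[
\mathcal I\le n\|M_t*\rho^{(1)}\|_{H^{-1/2}}\|Z\|_{H^{1/2}}+n\|\rho^{(2)}\|_{L^p}\|Z\|_{L^{p'}}.
\]
By \eqref{eq:pprime} and the boundedness of the Riesz transforms, we get $\mathcal I\le C\mathsf g(t)$ with
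\[
\mathsf g(t):=\|M_t*\rho^{(1)}\|_{H^{-1/2}}^2+t^{c_p-1}.
\]
By Plancherel's theorem, the integral of the first term over $(0,1)$ is at most $C\|\rho^{(1)}\|_{H^{-1}}^2$.

\medskip\noindent\textbf{(Step III: The energy)}
The lower bound on $\calF[\rho]$ follows from \eqref{eq:egy} and $W_1(\rho,\rho_0)\le nt$. For the upper bound, we use $\psi=M_\lambda*\Phi$ in the definition of $\calF[\rho_0]$. By Jensen's inequality,
\[
\calF[\rho]-\calF[\rho_0]\le\int\psi\dd(\rho-\rho_0)+\int|\Phi-\psi|\rho\dd x\le C_\lambda t+n\int M_t*|\Phi-\psi|\dd\rho_0.
\]
The last integrand is bounded in $H^1\cap L^{p'}$ and is $O(\lambda)$ in $L^2$. Smooth functions are dense in $H^{-1}+L^p$, so the last term tends to zero with $\lambda$, uniformly in $t$ and $\rho$. We let $t\to0$ and then $\lambda\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By a Galilean transformation, we may assume that $\iint v\dd f_0=0$. The solution will have zero total momentum on $[0,T]$, so the statements about the energy on $[0,T]$ do not depend on the frame. The continuation after $T$ is made in the original frame.

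Let $\theta:(0,T_0]\to(0,\frac12]$ be smooth and increasing, with $\theta(0+)=0$ and $\theta^2$ concave. It will be chosen below. For $\lambda\in[0,\frac12]$, we slow down the velocities by
\[
w^\lambda(v):=(1-\lambda)\Big(\frac v{\la\lambda v\ra}-\frac1{\mathfrak m}\iint\frac{v'}{\la\lambda v'\ra}\dd f_0(x',v')\Big).
\]
Then $w^0(v)=v$ and $\iint w^\lambda\dd f_0=0$. Moreover,
\[
|w^\lambda|\le\frac2\lambda,\qquad\iint|w^\lambda|^2\dd f_0\le(1-\lambda)\iint|v|^2\dd f_0,\qquad\int_0^{1/2}|\p_\lambda w^\lambda(v)|\dd\lambda\lesssim\la v\ra.
\]
Let $\pi$ be the law under $f_0$ of the curve $X(t)=x+\int_0^tw^{\theta(t')}(v)\dd t'$. We take $f^0=\tilde f$ from \eqref{eq:blob}, with
\[
\sigma(t)=\int_0^t\theta(t')\dd t',\qquad\nu(t)=t.
\]
As $t\to0$, we have $f^0_t\to f_0$ narrowly, and the kinetic energies converge.

By concavity, $\theta(t')\ge\theta(t)\sqrt{t'/t}$ for $t'\le t$. Hence $\frac23t\theta\le\sigma\le t\theta$, $|X(t)-x|\le4t/\theta$ and $t\lesssim\theta^2$. We also have $|\nabla M|\le M$, and
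\[
M_\sigma(y-y')\le(t/\sigma)^de^{|y'|/t}M_t(y).
\]
It follows that the density of $f^0_t$ lies in $\calD(t,n(\theta(t)))$, where $n(\lambda)=C\lambda^{-d}e^{4/\lambda}$.

The classes $\calD(t,n)$ increase with $n$. By Lemma \ref{lem:pb} and a diagonal argument, there is a function $\theta_*(t)$, tending to zero as $t\to0$, such that every choice $\theta\ge\theta_*$ gives
\[
\int_0^{T_0}\|E^0_tf^0_t\|_{L^1}\dd t<\infty,\qquad\big|\calF[\rho^0_t]-\calF[\rho_0]\big|\le\theta(t)^2.
\]
For small $T_0$ such a $\theta$ exists: take for $\theta^2$ a smooth increasing concave majorant of $\theta_*^2$ which vanishes at the origin.

Every term on the right-hand side of \eqref{eq:blob3} is now integrable in time. Indeed, $\int_0^{T_0}|\ddot X|\dd t\lesssim\la v\ra$, $\ddot\sigma=\dot\theta\ge0$, and the last two terms are bounded. Thus \eqref{eq:start} holds with $\omega=\omega_0$. Finally,
\[
\calE[f^0_t]\le\calE[f_0]-\frac{\theta(t)}2\iint|v|^2\dd f_0+C\theta(t)^2.
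\]
This is smaller than $\calE[f_0]$ for small $t$, unless all the particles are initially at rest in our frame. Lemma \ref{lem:red} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:force}}
Condition \eqref{eq:frost} implies $\rho_0\in H^{-1}$, so \eqref{eq:inc} holds. The approximate solution must now conserve momentum locally, and beams can only supply a nonnegative stress. We therefore let the centers of the blobs follow the field, and we let the blobs expand faster than the field requires. We take $M$ Gaussian, and we set
\[
\alpha=\frac\beta{2d},\qquad\sigma=t^{1+\alpha},\qquad\nu^2=\frac12\sigma\ddot\sigma=\frac{\alpha(1+\alpha)}2t^{2\alpha},\qquad\vartheta=\frac{\sigma^2}2,\qquad H_\lambda=e^{\lambda\Delta}.
\]

\medskip\noindent\textbf{(Step I: The centers)}
We look for a measure $\pi$ on curves, with $(X,\dot X)(0)$ distributed as $f_0$, such that
\begin{equation}\label{eq:centre}
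\ddot X=(H_\vartheta E_t)(X).
\end{equation}
Here $E_t$ is the field of $\rho_t=H_\vartheta\mu_t$, and $\mu_t$ is the law of $X(t)$. Suppose that the speeds exceed their initial maximum by at most one. Then \eqref{eq:frost} gives $\mu_t(B_r(x))\lesssim(r+t)^{d-2+\beta}$, and therefore
\begin{equation}\label{eq:near}
\int_{B_r(x)}\frac{\mathrm d\mu_t(y)}{(\sigma+|x-y|)^{d-2}}\lesssim t^{\beta/2}+r^\beta,\qquad\int\frac{\mathrm d\mu_t(y)}{(\sigma+|x-y|)^{d-1}}\lesssim t^{\beta/2-1}.
\end{equation}
By the first bound and Lemma \ref{lem:max}, applied with a constant density, $\Phi_t$ is bounded. We have $E=K*(\rho-e^\Phi)$ and $\p_iE=K*(\p_i\rho+e^\Phi E_i)$. The second bound thus gives
\begin{equation}\label{eq:Eb}
\|E_t\|_{L^\infty}+\sigma\|\nabla E_t\|_{L^\infty}\lesssim t^{\beta/2-1}.
\end{equation}
This is integrable, so the assumption on the speeds persists on some interval $[0,T_0]$.

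To construct $\pi$, we switch the force on at a time $t_0>0$. For $t\ge t_0$ it is smooth in $x$, and it is Lipschitz in $\mu_t$ for $W_1$ by Lemma \ref{lem:max}. The problem is then solved by Picard iteration. The bounds above do not depend on $t_0$, so the resulting measures are tight on $C^1([0,T_0])$. Any limit as $t_0\to0$ satisfies \eqref{eq:centre}--\eqref{eq:Eb}. Differentiating \eqref{eq:centre} repeatedly shows that the curves are smooth for $t>0$, with uniform local bounds.

Let $\tilde f$ be given by \eqref{eq:blob}. Its density is $\rho_t$, and $\|\tilde R\|_{L^1}\lesssim t^{\alpha-1}$ by \eqref{eq:blob3}.

\medskip\noindent\textbf{(Step II: The missing stress)}
For the Gaussian we have $\hat M=M$. Integrating \eqref{eq:blob2} in $v$ gives
\[
\int\tilde R\dd v=\rho E-H_\vartheta(\mu\,H_\vartheta E)+(\sigma\ddot\sigma-\nu^2)\nabla\rho.
\]
We differentiate $H_\lambda[(H_{\vartheta-\lambda}\mu)H_\lambda E]$ in $\lambda$ and integrate over $(0,\vartheta)$. This yields
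\[
H_\vartheta(\mu\,H_\vartheta E)-\rho E=\Div\Sigma,\qquad\Sigma:=2\int_0^\vartheta H_\lambda\big[(H_{\vartheta-\lambda}\mu)\nabla H_\lambda E\big]\dd\lambda.
\]
Hence $\int\tilde R\dd v=\Div S$, where $S:=\nu^2\rho I-\Sigma$. The matrix $\Sigma$ is symmetric because $E$ is a gradient. By \eqref{eq:Eb},
\[
|\Sigma|\lesssim\sigma^2\|\nabla E\|_{L^\infty}\rho\lesssim t^{\beta/2-\alpha}\nu^2\rho,\qquad\|\nabla\Sigma\|_{L^1}\lesssim\sigma\|\nabla E\|_{L^\infty}\lesssim t^{\beta/2-1}.
\]
The matrices $\sn\otimes\sn$, $\sn\in\calN$, span the symmetric matrices, and $I$ is a combination of them with positive coefficients. After decreasing $T_0$, we can therefore write $S=\sum S_\sn\,\sn\otimes\sn$, where $S_\sn$ depends linearly on $S$ and $0<S_\sn\lesssim\nu^2\rho$.

\medskip\noindent\textbf{(Step III: Conclusion)}
We define $h$ by \eqref{eq:beam}, with $k_\sn=S_\sn\tilde f/\rho$ and with $u$ a large power of $1/t$. We set $f^0=\tilde f+h$. It is positive for small $T_0$, and by Lemma \ref{lem:beam} its residual $\nabla_v\cdot(\tilde R+R_h)$ takes values in $\calS_0$. Since $\dot\sigma\lesssim\nu$, we have $\|\nabla_x\tilde f\|_{L^1}\lesssim1/\sigma$. Hence
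\[
\|\nabla_xk_\sn\|_{L^1}\lesssim\|\nabla\Sigma\|_{L^1}+\nu^2/\sigma\lesssim t^{\alpha-1}.
\]

For the other terms, bounds by powers of $1/t$ suffice. The first derivatives of $\tilde f$ are at most $t^{-C}$ in $L^1(\la v\ra^3\dd x\dd v)$. Given the point $X+\sigma\xi\in\T^d$, the conditional moments of $\sigma\xi$ are bounded, so $\int\la v\ra^3\tilde f\dd v\le t^{-C}\rho$. By \eqref{eq:lin}, $\|\p_tE\|_{L^\infty}\le t^{-C}$. Substituting $\lambda=\vartheta\lambda'$ in $\Sigma$ and differentiating, we then get $\|\p_t\Sigma\|_{L^1}\le t^{-C}$. Thus the first derivatives of $k_\sn$ are at most $t^{-C}$ in $L^1(\la v\ra^3\dd x\dd v)$, with $C$ independent of $u$.

For a suitable power $u$, Lemma \ref{lem:beam} now gives $\|R_h\|_{L^1}\lesssim t^{\alpha-1}$, while $\|\la v\ra^2\calV(f^0)\|_{L^1}\le t^{-C'}$. By \eqref{eq:log},
\[
[\calV(f^0)]_1\lesssim\int_0^{T_0}t^{\alpha-1}\log\frac1t\dd t<\infty.
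\]
By \eqref{eq:Eb}, $E^0f^0$ is integrable. As $t\to0$, we have $f^0_t\to f_0$ narrowly, and the kinetic energies converge. The first bound in \eqref{eq:near} shows that $G*\rho_t\to G*\rho_0$ uniformly. Hence
\[
\calF[\rho_t]-\calF[\rho_0]\le\int\Phi_t\dd(\rho_t-\rho_0)=\int(\rho_t-e^{\Phi_t})\,G*(\rho_t-\rho_0)\dd x\to0.
\]
The reverse inequality in the limit is lower semicontinuity. Thus \eqref{eq:start} holds with $\omega=1$, and Lemma \ref{lem:red} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:class}}
We now have $\Phi=\pm G*\rho$ and $E=\pm K*\rho$. All terms containing $e^\Phi$ disappear, and the bounds in \eqref{eq:lin} and Lemma \ref{lem:max} are immediate. Replacing $K_0$ by $\pm K_0$ multiplies $Q[\Gamma]$ by $\pm1$, which makes no difference by (a). Sections \ref{sec:imp} and \ref{sec:ci} use the sign nowhere else.

In Lemma \ref{lem:pb}, Steps I and II are replaced by
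\[
\|\nabla\Phi\|_{L^2}\lesssim n\|\rho_0\|_{H^{-1}},\qquad\int\rho|E|\dd x\lesssim\iint\frac{\rho(x)\rho(y)}{|x-y|^{2}}\dd x\dd y\lesssim n^2\|M_t*\rho_0\|_{H^{-1/2}}^2.
\]
Step III, and the last display in the proof of Theorem \ref{thm:force}, apply to the functional
\[
\frac12\|E\|_{L^2}^2=\sup_\psi\Big\{\int\psi\dd(\rho-\mathfrak m)-\frac12\|\nabla\psi\|_{L^2}^2\Big\}
\]
and prove its convergence. In Lemma \ref{lem:red}, the kinetic energy is bounded on $(0,T)$, because both the total energy and $\|\Phi_t\|_{H^1}$ are.

Finally, $f_T$ is bounded and has finite energy. We continue with the bounded weak solution given by Arsen'ev's compactness argument \cite{Ar,HH}, which applies on $\T^3$ for both signs and yields the energy inequality. Its field is bounded in $W^{1,5/3}$. It is therefore renormalized and Lagrangian, and in particular continuous in $L^1$; see \cite{ACF} and \cite[Appendix A]{CKS}. \qed

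\appendix
\section{Review of the Superposition Principle}\label{sec:sup}

We use the following form of the principle \cite[Theorem 3.4]{AC}. Let $(\mu_t)_{t\in[0,T]}$ be a narrowly continuous family of nonnegative finite measures on $\R^n$ which solves $\p_t\mu+\Div(b\mu)=0$, with $\int_0^T\!\int|b|\dd\mu_t\dd t<\infty$. Then the $\mu_t$ are the time marginals of a measure on absolutely continuous integral curves of $b$.

Let $f$ be the solution on $[0,T]$ constructed in Lemma \ref{lem:red}. The map
\[
\Psi(x,v):=\big(e^{2\pi\mathrm ix_1},\dots,e^{2\pi\mathrm ix_d},\ \omega_0(v)v,\ \log\log(2\la v\ra)\big)
\]
is a proper smooth embedding of $\T^d\times\R^d$ into $\R^{3d+1}$, and $|\nabla_v\Psi|\lesssim\omega_0$. Both $|v|f$ and $\omega_0|E|f$ are integrable. The principle therefore applies to the measures $\Psi_\#f_t$, with the image under $\Psi$ of the vector field $(v,E_t(x))$. The range of $\Psi$ is closed and carries every marginal, so almost every curve stays in it. Composing with $\Psi^{-1}$ gives absolutely continuous solutions of $\dot X=V$, $\dot V=E_t(X)$ whose time marginals are the $f_t$.

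\begin{thebibliography}{99}

\bibitem{ACF} L.~Ambrosio, M.~Colombo, and A.~Figalli. On the Lagrangian structure of transport equations: the Vlasov--Poisson system. \emph{Duke Math. J.}, 166, 2017.

\bibitem{AC} L.~Ambrosio and G.~Crippa. Continuity equations and ODE flows with non-smooth velocity. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 144, 2014.

\bibitem{Ar} A.~A.~Arsen'ev. Existence in the large of a weak solution of Vlasov's system of equations. \emph{Zh. Vychisl. Mat. i Mat. Fiz.}, 15, 1975.

\bibitem{BEH} A.~Baradat, L.~Ertzbischoff, and D.~Han-Kwan. Multiphasic formulation of Vlasov equations and applications. arXiv:2609.12659, 2026.

\bibitem{BD} C.~Bardos and P.~Degond. Global existence for the Vlasov--Poisson equation in 3 space variables with small initial data. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 2, 1985.

\bibitem{Bo} F.~Bouchut. Global weak solution of the Vlasov--Poisson system for small electrons mass. \emph{Comm. Partial Differential Equations}, 16, 1991.

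\bibitem{BCD} E.~Bru\'e, M.~Colombo, and C.~De~Lellis. Positive solutions of transport equations and classical nonuniqueness of characteristic curves. \emph{Arch. Ration. Mech. Anal.}, 240, 2021.

\bibitem{CL} A.~Cheskidov and X.~Luo. Nonuniqueness of weak solutions for the transport equation at critical space regularity. \emph{Ann. PDE}, 7, 2021.

\bibitem{CKS} Y.-P.~Choi, D.~Koo, and S.~Song. Global existence of Lagrangian solutions to the ionic Vlasov--Poisson system. arXiv preprint, 2025.

\bibitem{DS} C.~De~Lellis and L.~Sz\'ekelyhidi, Jr. The Euler equations as a differential inclusion. \emph{Ann. of Math.}, 170, 2009.

\bibitem{De} J.-M.~Delort. Existence de nappes de tourbillon en dimension deux. \emph{J. Amer. Math. Soc.}, 4, 1991.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions. Solutions globales d'\'equations du type Vlasov--Poisson. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 307, 1988.

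\bibitem{GI} M.~Griffin-Pickering and M.~Iacobelli. Global well-posedness for the Vlasov--Poisson system with massless electrons in the 3-dimensional torus. \emph{Comm. Partial Differential Equations}, 46, 2021.

\bibitem{HI} D.~Han-Kwan and M.~Iacobelli. The quasineutral limit of the Vlasov--Poisson equation in Wasserstein metric. \emph{Commun. Math. Sci.}, 15, 2017.

\bibitem{HH} E.~Horst and R.~Hunze. Weak solutions of the initial value problem for the unmodified nonlinear Vlasov equation. \emph{Math. Methods Appl. Sci.}, 6, 1984.

\bibitem{HRV} H.~J.~Hwang, A.~Rendall, and J.~J.~L.~Vel\'azquez. Optimal gradient estimates and asymptotic behaviour for the Vlasov--Poisson system with small initial data. \emph{Arch. Ration. Mech. Anal.}, 200, 2011.

\bibitem{MMZ} A.~J.~Majda, G.~Majda, and Y.~Zheng. Concentrations in the one-dimensional Vlasov--Poisson equations, I. \emph{Phys. D}, 74, 1994.

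\bibitem{MS} S.~Modena and L.~Sz\'ekelyhidi, Jr. Non-uniqueness for the transport equation with Sobolev vector fields. \emph{Ann. PDE}, 4, 2018.

\bibitem{NU} Sharp nonuniqueness for the three-dimensional Vlasov--Poisson system. arXiv:2612.09784, 2026.

\bibitem{Sm} J.~Smulevici. Small data solutions of the Vlasov--Poisson system and the vector field method. \emph{Ann. PDE}, 2, 2016.

\bibitem{Wi} E.~Wiedemann. Existence of weak solutions for the incompressible Euler equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28, 2011.

\bibitem{ZM} Y.~Zheng and A.~Majda. Existence of global weak solutions to one-component Vlasov--Poisson and Fokker--Planck--Poisson systems in one space dimension with measures as initial data. \emph{Comm. Pure Appl. Math.}, 47, 1994.

\end{thebibliography}

\end{document}
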